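\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teor}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\PT}{PT}
\def\Ms{\mathcal{M}}
\def\fo{\mathrm{F}_1}
\def\la{\lambda}
\def\ka{\kappa}
\def\ga{\gamma}
\def\be{\beta}

\title{The Burnside problem for weakly generated regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A regular semigroup is weakly generated by $X$ when none of its proper regular subsemigroups contains $X$. We examine whether Birkhoff's finiteness theorem survives for this notion of generation. We prove that a regular subsemigroup of a direct power of a finite semigroup $T$ is finite as soon as it is weakly generated by a finite set $X$. Its order is bounded by a computable function of $|T|$ and $|X|$, but by no primitive recursive function, even for $|X|=1$. In contrast, we construct a regular semigroup with $150$ elements whose e-variety contains an infinite regular semigroup weakly generated by one element. We show also that every countable semigroup embeds into a regular semigroup weakly generated by one element.
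\end{abstract}

\maketitle

\section{Introduction}

A semigroup is \emph{regular} if each of its elements $s$ has an \emph{inverse}, an element $s'$ with $ss's=s$ and $s'ss'=s'$. Regular subsemigroups are not closed under intersection, so there is usually no least one containing a given set. One says instead that a regular semigroup $S$ is \emph{weakly generated} by $X\subseteq S$ if $S$ is the only regular subsemigroup of $S$ containing $X$.

This is the notion of generation that accompanies \emph{e-varieties}, the classes of regular semigroups closed under homomorphic images, regular subsemigroups and direct products \cite{hall,ks}. Yeh \cite{yeh} proved that, in E-solid and in locally inverse semigroups, a set together with chosen inverses of its elements lies in a least regular subsemigroup. He proved also that only e-varieties of such semigroups have bifree objects on two or more generators. Much less is known beyond these classes. Oliveira constructed a regular semigroup weakly generated by a set of idempotents which maps onto all the others \cite{LO22}, and a semigroup $\fo$ with the same property for one arbitrary generator \cite{LO23}. His constructions show where the difficulty lies. Adding inverses creates new products, these need new inverses, and in $\fo$ the process never ends.

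The first finiteness theorem in the theory of varieties is due to Birkhoff \cite{birk}: an $n$-generated algebra in the variety generated by an algebra of order $t$ has at most $t^{t^n}$ elements. We take up the corresponding question of Burnside type for weak generation. If a regular semigroup is built from a fixed finite semigroup $T$, and is weakly generated by a finite set, must it be finite? Birkhoff's theorem makes each stage of the above process finite, but it says nothing about the number of stages.

The answer has three parts. First, it is positive for the regular subsemigroups of the direct powers of $T$ and for their homomorphic images, with no restriction on $T$ (Theorem \ref{finite}). There is even a largest order $\be(t,n)$ for $|T|\leq t$ and $n$ weak generators, and $\be$ has a computable bound which is primitive recursive in $n$ for each $t$. Second, this cannot be improved in the scale of primitive recursive functions. Each of them is eventually exceeded by $\be(t,\cdot)$ for some $t$, and none of them bounds $\be(t,1)$ (Theorem \ref{ack}). Thus Birkhoff's double exponential is replaced by a function of Ackermann type. Third, the answer is negative for the e-variety generated by $T$, already for one weak generator and for an explicit regular semigroup $T$ of order $150$ (Theorem \ref{infinite}).

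The methods give two further results. A periodic regular semigroup of matrices over a field is finite if it is weakly generated by a finite set, which is a weak generation version of the theorem of McNaughton and Zalcstein \cite{mz}. Also, it was shown in \cite{LO23} that all finite semigroups divide $\fo$. We prove that every countable semigroup embeds into a regular semigroup weakly generated by one element, and that the latter can be taken finite if the former is.

Our examples are iterated Rees matrix semigroups over monoids, a device that goes back to Rhodes and Allen \cite{ra}. The infinite example was suggested by the iterated sandwich sets of \cite{LO22,LO23}, although no result of those papers is needed in its proof.

Section \ref{sec2} fixes the notation, and Section \ref{sec3} proves the finiteness theorem. In Section \ref{sec4} we reduce finitely many weak generators to one. The lower bound for $\be$ occupies Section \ref{sec5}, and the last section contains the infinite example.

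\section{Preliminaries}\label{sec2}

We refer to \cite{howie} for the basic theory. We write $S^1$ and $S^0$ for the semigroup $S$ with a \emph{new} identity and a \emph{new} zero adjoined. The set $E(S)$ of idempotents is ordered by $e\leq f$ if $ef=e=fe$. The \emph{height} of $S$ is the supremum of the sizes of the chains in $E(S)$. The monoids $eSe$, for $e\in E(S)$, are the \emph{local submonoids} of $S$. As in \cite{LO23}, a semigroup \emph{strongly divides} $S$ if it is a homomorphic image of a regular subsemigroup of $S$.

The following standard facts will be used without further mention. An element that is $\mathcal{L}$- or $\mathcal{R}$-related to a regular element is regular. If $a=eaf$ with $e,f\in E(S^1)$, and $a'$ is an inverse of $a$, then so is $fa'e$; in particular, local submonoids of regular semigroups are regular. An ideal and its complement are both closed under taking inverses. In a periodic monoid, a product is a unit only if all its factors are units.

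Let $M$ be a monoid and $P$ be a $\Lambda\times I$ matrix over $M$. The \emph{Rees matrix semigroup} $\Ms[I,M,\Lambda;P]$ is the set $I\times M\times\Lambda$ with the product
$$(i,m,\la)(j,n,\mu)=(i,\,mP(\la,j)n,\,\mu)\,.$$
If $M$ has a zero, then $\Ms^0[I,M,\Lambda;P]$ is obtained by identifying all the triples $(i,0,\la)$ with a single element $0$.

\begin{lem}\label{rees}
Let $R$ be one of these two semigroups.
\begin{itemize}
\item[$(i)$] If $M$ is regular and $1$ occurs in every row and every column of $P$, then $R$ is regular.
\item[$(ii)$] If $P(\la,i)=1$ and $C$ is a regular subsemigroup of $R$ containing $(i,1,\la)$, then $\{m\,|\;(i,m,\la)\in C\}$ is a regular submonoid of $M$.
\end{itemize}
\end{lem}

\begin{proof}
If $P(\la,j)=1=P(\mu,i)$ and $m'$ is an inverse of $m$, then $(i,m,\la)(j,m',\mu)(i,m,\la)=(i,m,\la)$. This gives $(i)$. For $(ii)$, note that $m\mapsto(i,m,\la)$ maps the given set isomorphically onto a local submonoid of $C$.
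\end{proof}

A semigroup is \emph{locally finite} if its finitely generated subsemigroups are finite. We call a regular semigroup \emph{e-locally finite} if each of its finite subsets lies in a finite \emph{regular} subsemigroup. This property passes to homomorphic images and to local submonoids, and it survives the adjunction of a zero. Locally finite groups have it. Clearly, an e-locally finite semigroup that is weakly generated by a finite set is finite.

Finally, let $A_0(n)=n+1$ and $A_{h+1}(n)=A_h^n(n)$, where the exponent denotes iteration. Every primitive recursive function of one variable is eventually smaller than some $A_h$, and also eventually smaller than the function $h\mapsto A_h(h)$ (see \cite{lw}).

\section{Regular subsemigroups of direct powers}\label{sec3}

We show first that, for locally finite regular semigroups, e-local finiteness can be checked on the local submonoids. Inside a direct product, each local submonoid is a semilattice of semigroups whose factors have smaller height. The finiteness theorem will then follow by induction.

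\subsection{Removing one idempotent}

Let $U$ be a semigroup and $F\subseteq E(U)$. We say that $U$ is \emph{regular outside} $F$ if every element of $U\setminus UFU$ is regular in $U$. Thus $U$ is regular precisely when it is regular outside the empty set.

\begin{lem}\label{step}
Let $S$ be a locally finite regular semigroup, and let $U$ be a finite subsemigroup regular outside $F$. Let $e\in F$ be such that $eSe$ is e-locally finite. Then $U$ lies in a finite subsemigroup $U'$ of $S$ which is regular outside $F_0=F\setminus\{e\}$.
\end{lem}

\begin{proof}
We begin by selecting some \emph{left pairs} $(a,k)$ and some \emph{right pairs} $(b,k)$, always with $k\in E(U^1)$, $a\in kSe$ and $b\in eSk$. Choose an inverse in $eS$ for each element of $Ue$, and an inverse in $Se$ for each element of $eU$. The left pairs of stage $0$ are the pairs $(a,1)$ where $a\in Ue$ or $a$ is the chosen inverse of an element of $eU$. The right pairs of stage $0$ are defined dually.

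Given a left pair $(a,k)$ of stage $n$ and an idempotent $l<k$ of $U^1$, choose an inverse $b\in eSl$ of $la$, and declare $(b,l)$ a right pair of stage $n+1$. Dually, the right pairs of stage $n$ give the left pairs of stage $n+1$. The second entries decrease in the finite poset $E(U^1)$, so there are only finitely many pairs.

Let $V$ be the finite subsemigroup generated by $U$ and the first entries of all pairs. By construction,
\begin{equation}\label{eq1}
\mbox{$la$ is regular in $V$ if $(a,k)$ is a left pair, $l\in E(U^1)$ and $l\leq k$.}
\end{equation}
Indeed, for $l<k$ we have adjoined an inverse of $la$. For $l=k$ we have $la=a$, and either $a\in Ue$ or $a$ was chosen as an inverse of an element of $V$.

We claim that each $v\in Ve$ either belongs to $VF_0V$ or has the form $rn$, where $n\in eVe$ and $r\in Ve$ is regular in $V$. Write $v$ as a product of generators followed by $e$, and look at the first factor outside $U$, if there is one. Since $(e,1)$ is a left pair and $b=eb$ for each right pair $(b,k)$, in all cases we get $v=uaw$ with $u\in U^1$, $w\in V^1$ and $(a,k)$ a left pair. Put $p=uk\in U^1$ and $n_0=ewe$. Then $v=pan_0$, because $a=kae$ and $v=ve$. There are three cases.
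\begin{itemize}
\item[$(a)$] If $p\in UF_0U$, then $v\in VF_0V$.
\item[$(b)$] If $p=u_1eu_2$ with $u_1,u_2\in U$, take $r=u_1e$ and $n=eu_2an_0$.
\item[$(c)$] Otherwise $p$ is regular in $U^1$. As $p=pk$, it has an inverse $p'\in kU^1$, and $l=p'p$ is an idempotent with $l\leq k$. Now $pa=p(la)$ and $la=p'(pa)$ are $\mathcal{L}$-related in $V$. Hence $r=pa$ is regular in $V$ by \eqref{eq1}, and we take $n=n_0$.
\end{itemize}
The claim is proved, and its dual holds for $eV$.

Let $N$ be a finite regular subsemigroup of $eSe$ containing $eVe$, and set $U'=V\cup VNV$. This is a finite subsemigroup, since $NVN=N(eVe)N\subseteq N$. Both $UeU$ and $V\setminus U$ lie in $VeV\subseteq VNV$. So it remains to prove that each $z\in VNV$ outside $U'F_0U'$ is regular in $U'$.

By the claim and its dual, $z=rms$ where $m\in N$, and where $r\in Ve$ and $s\in eV$ are regular in $V$. Take inverses $r'\in eV$ of $r$ and $s'\in Ve$ of $s$. The element $m_1=r'rmss'$ belongs to $N$, and so it has an inverse $m_1'\in N$. Then $z=rm_1s$ and
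$$z(s'm_1'r')z=rm_1m_1'm_1s=z\,,$$
with $s'm_1'r'\in U'$.
\end{proof}

\begin{prop}\label{ideal}
Let $I$ be an ideal of a locally finite regular semigroup $S$. If the Rees quotient $S/I$ and all the monoids $eSe$ with $e\in E(I)$ are e-locally finite, then so is $S$.
\end{prop}

\begin{proof}
Let $X\subseteq S$ be finite, and let $W$ be a finite regular subsemigroup of $S/I$ containing the image of $X$. Let $U_0$ be the subsemigroup of $S$ generated by $X$ and the nonzero elements of $W$. It is finite, and the elements of $U_0\setminus I$ are regular in $U_0$. Choose an inverse $u'$ for each $u\in U_0\cap I$, and let $U$ be generated by $U_0$ and these inverses. Put $F=\{uu'\,|\;u\in U_0\cap I\}\subseteq E(I)$. The ideal $UFU$ contains all these elements $u$ and $u'$, whence $U$ is regular outside $F$. Now apply Lemma \ref{step} once for each element of $F$.
\end{proof}

\begin{cor}\label{closure}
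A locally finite regular semigroup $S$ is e-locally finite in each of the following cases:
\begin{itemize}
\item[$(i)$] all its local submonoids are e-locally finite;
\item[$(ii)$] it has a homomorphism onto a semilattice with e-locally finite fibres;
\item[$(iii)$] $E(S)$ has no infinite descending chain.
\end{itemize}
\end{cor}

\begin{proof}
Statement $(i)$ is the case $I=S$ of Proposition \ref{ideal}.

$(ii)$. The image of a finite set $X$ generates a finite subsemilattice $Y$. Its preimage is regular, since mutually inverse elements lie in the same fibre. So we may assume that this preimage is $S$. List $Y$ as $\alpha_1,\dots,\alpha_r$, in such a way that $\alpha_i>\alpha_j$ implies $i<j$. For $0\leq j<r$, let $S_j$ be the Rees quotient of $S$ by the union of the fibres over $\alpha_{j+1},\dots,\alpha_r$, and let $S_r=S$. Then $S_0$ is trivial. For $j\geq1$, the fibre over $\alpha_j$, with a zero adjoined if $j<r$, is an ideal of $S_j$ with Rees quotient $S_{j-1}$. This ideal contains the local submonoids of $S_j$ at its idempotents. Hence Proposition \ref{ideal} applies successively to $S_1,\dots,S_r$.

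$(iii)$. If $(i)$ does not apply, choose a minimal idempotent $e$ such that $M=eSe$ is not e-locally finite. Then $M$ is not a group, and its non-units form an ideal $I$. The quotient $M/I$ is a locally finite group with a zero adjoined, and all idempotents of $I$ are smaller than $e$. This contradicts Proposition \ref{ideal}.
\end{proof}

Periodic semigroups of $d\times d$ matrices over a field are locally finite \cite{mz}, and their height is at most $d+1$. Statement $(iii)$ has therefore the following consequence.

\begin{cor}
A periodic regular semigroup of $d\times d$ matrices over a field is finite if it is weakly generated by a finite set.
\end{cor}

\subsection{The finiteness theorem}

An infinite power of a finite semigroup usually has infinite descending chains of idempotents. What we can use instead is the bound on the height of the factors.

\begin{prop}\label{height}
Let $h$ be a positive integer. A locally finite regular subsemigroup $S$ of a direct product of semigroups of height at most $h$ is e-locally finite.
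\end{prop}

\begin{proof}
By Corollary \ref{closure}.$(i)$, it is enough to deal with a local submonoid $M$ of $S$. Its projections $M_i$, for $i\in I$, are periodic monoids of height at most $h$. We argue by induction on $h$. If $h=1$, then all $M_i$ are groups and $M$ is a locally finite group.

Let $h>1$. For $m\in M$, let $\sigma(m)$ be the set of all $i\in I$ such that the $i$-th coordinate of $m$ is a unit of $M_i$. Then $\sigma$ is a homomorphism into the semilattice of subsets of $I$ under intersection. Each nonempty fibre is regular and locally finite. It embeds into a direct product whose $i$-th factor is either the group of units of $M_i$ or its ideal of non-units, and all these factors have height at most $h-1$. The induction hypothesis and Corollary \ref{closure}.$(ii)$ finish the proof.
\end{proof}

Let $\be(t,n)$ be the supremum of the orders of the regular semigroups that are weakly generated by at most $n$ elements and strongly divide a direct power of a semigroup of order at most $t$.

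\begin{teor}\label{finite}
There is a computable function $b(t,n)$, primitive recursive in $n$ for each $t$, with the following property. If $S$ strongly divides a direct power of a semigroup $T$ of order at most $t$, then any $n$ elements of $S$ lie in a regular subsemigroup of order at most $b(t,n)$. In particular, $\be(t,n)\leq b(t,n)$.
\end{teor}

\begin{proof}
The conclusion passes to homomorphic images, so let $S$ be a regular subsemigroup of a power of $T$. It is locally finite by Birkhoff's theorem, and $T$ has height at most $t$. Hence $S$ is e-locally finite by Proposition \ref{height}.

To get the bound, we follow the sizes along that proof. Call a nondecreasing function $f$ a \emph{modulus} of a semigroup if any $n$ of its elements lie in a regular subsemigroup of order at most $f(n)$. Then $f(n+1)+1$ is a modulus for each of its local submonoids, with or without a zero adjoined. All semigroups occurring in the proof belong to the variety generated by $T$, so their $n$-generated subsemigroups have order at most $t^{t^n}$.

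In Lemma \ref{step} there are at most $4|U|$ pairs of stage $0$, each pair produces at most $|U|$ pairs, and there are at most $|U|+1$ stages. Thus $|V|$ has a primitive recursive bound in terms of $|U|$. Further, $|U'|\leq|V|+|V|^2f(|V|)$ for a modulus $f$ of $eSe$. Proposition \ref{ideal} repeats this step at most $|U_0|$ times, and Corollary \ref{closure}.$(ii)$ repeats Proposition \ref{ideal} at most $2^{|X|}$ times. So a modulus for height $h$ in Proposition \ref{height} is obtained from a modulus for height $h-1$ by a fixed sequence of compositions and iterations. After $t$ such steps we have a primitive recursive modulus, described effectively in terms of $t$.
\end{proof}

\begin{cor}
Let $S$ and $T$ be finite semigroups. If $S$ strongly divides a direct power of $T$, then it strongly divides a finite direct power of $T$. It is decidable whether this happens.
\end{cor}

\begin{proof}
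Suppose that a regular subsemigroup of a power of $T$ maps onto $S$. Choosing one preimage for each element of $S$, we find inside it a regular subsemigroup $B$ of order at most $b(|T|,|S|)$ which still maps onto $S$. At most $|B|^2$ coordinates are needed to separate the elements of $B$. Hence only a computably bounded power of $T$ has to be inspected.
\end{proof}

\section{Reduction to one generator}\label{sec4}

The next lemma stores a set of weak generators in a sandwich matrix. It gives the embedding theorem, and it will be used again in Section \ref{sec5}.

\begin{lem}\label{reduce}
Let $M$ be a regular semigroup weakly generated by a nonempty set $X$ with $|X|\leq n(n+1)$. Let $J=\{0,\dots,n\}$, and let $P$ be a $J\times J$ matrix with $1\in M^1$ on the diagonal and with $X$ as its set of off-diagonal entries. Then $R=\Ms[J,M^1,J;P]$ is a regular semigroup which contains a copy of $M$ and is weakly generated by the $n$ elements $(0,1,i)$, $1\leq i\leq n$.
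\end{lem}

\begin{proof}
The semigroup $R$ is regular by Lemma \ref{rees}.$(i)$, and $m\mapsto(0,m,0)$ embeds $M$. Let $C$ be a regular subsemigroup containing the given elements. If $(j,m,l)$ is an inverse of $(0,1,i)$, then $P(i,j)mP(l,0)=1$. As $1$ is a new identity, this forces $(j,m,l)=(i,1,0)$. Hence $C$ contains all the triples $(i,1,j)$, and also the products $(0,1,i)(j,1,0)=(0,P(i,j),0)$. By Lemma \ref{rees}.$(ii)$, the set of all $m\in M$ with $(0,m,0)\in C$ is a regular subsemigroup of $M$ containing $X$. So it is $M$, and therefore $C=R$.
\end{proof}

\begin{teor}\label{embed}
Every countable semigroup embeds into a regular semigroup weakly generated by one element. Every finite semigroup embeds into a finite one.
\end{teor}

\begin{proof}
A finite semigroup embeds into a finite full transformation semigroup. A countable semigroup embeds into a $2$-generated bisimple monoid, by a theorem of Byleen \cite{byleen}. Both of these are regular and finitely generated. Since $n+1\leq n(n+1)$, repeated use of Lemma \ref{reduce} brings the number of weak generators down to one, and it preserves finiteness.
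\end{proof}

By the universal property proved in \cite{LO23}, it follows that every countable semigroup embeds into a homomorphic image of $\fo$.

\section{The growth of $\be$}\label{sec5}

In the proof of Theorem \ref{finite}, each unit of height costs one iteration of the previous bound. We show now that iterations of this kind really occur. We introduce monoids in which a few elements force many others, and a way to feed the forced elements of one monoid into the generators of another. The point is to do this many times while the direct factors stay bounded.

\subsection{Systems}

In this section homomorphisms and submonoids respect the identity. Let $r,k\geq2$. A monoid is \emph{$r$-residual} if its elements are separated by homomorphisms into monoids with zero of order at most $r$. If $M$ is $r$-residual, then so is $M^0$: send the new zero to zero, and add the homomorphism $M^0\to\{0,1\}$ that sends $M$ to $1$. A \emph{$k$-cell} of $M$ is a set $\varphi^{-1}(\Omega\setminus\{0\})$, where $\varphi$ is a homomorphism from $M$ into a monoid $Z$ with zero, $|Z|\leq k$, and $\Omega$ is an ideal of $Z$.

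An \emph{$(n,N)$-system of type $(r,k)$} consists of
\begin{itemize}
\item[$(i)$] a finite regular $r$-residual monoid $M$;
\item[$(ii)$] a set of at most $n$ elements of $M$, called the \emph{inputs}; and
\item[$(iii)$] $N$ pairwise disjoint $k$-cells of $M$, each of which meets every regular submonoid containing the inputs.
\end{itemize}
We may always increase $n$, $r$ and $k$, and decrease $N$.

\begin{lem}\label{base}
For each $n\geq2$ there is an $\big(n,\binom n2\big)$-system of type $(2,5)$.
\end{lem}

\begin{proof}
Let $M$ consist of a zero and the subsets of $\{1,\dots,n\}$ with at most two elements. The product of two sets is their union if it belongs to $M$, and is zero otherwise. Being a semilattice, $M$ is regular and $2$-residual. The inputs are the singletons, and they generate $M$. Given a set $A$ with two elements, send to zero all sets not contained in $A$. This is a homomorphism onto a monoid with five elements, and it shows that $\{A\}$ is a $5$-cell.
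\end{proof}

\subsection{The composition of two systems}

\begin{prop}\label{compose}
If there are an $(n,m)$-system of type $(r_1,k_1)$ and an $(m,N)$-system of type $(r,k)$, then there is an $(n+2,N)$-system of type
$$\big(\max\{r_1,\,(k_1+1)^{k_1},\,2r^2+2\},\;2k^2+2\big)\,.$$
\end{prop}

\begin{proof}
Let $Q$ be the monoid of the first system, with cells $L_j=\varphi_j^{-1}(\Omega_j\setminus\{0\})$ given by $\varphi_j:Q\to Z_j$, for $1\leq j\leq m$. Let $M$ be the monoid of the second system. List its inputs as $x_1,\dots,x_m$, adding copies of $1$ if necessary. Put
$$R=\Ms[\{0,1\},M,\{0,\dots,m\};P]\,,$$
where $P(j,1)=x_j$ for $j\geq1$ and all other entries are $1$.

Let $D_j=(Z_j\setminus\{0\})\cup\{\infty\}$, and let $\PT(D_j)$ be the monoid of partial transformations of $D_j$, composed from right to left. An element $q\in Q$ acts on $D_j$ as the partial transformation $q_j$ that fixes $\infty$ and sends $p\in Z_j\setminus\{0\}$ to $\varphi_j(q)p$, being undefined when this product is zero. We identify $Q$ with its image under the embedding
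$$Q\to Q^0\times\PT(D_1)\times\dots\times\PT(D_m)\times R^1,\qquad q\mapsto(q;\,q_1,\dots,q_m;\,1)\,.$$
For $p\in D_j$ and $\infty\in A\subseteq D_j$, let $[p,A]$ be the constant map with value $p$ and domain $A$. Let $J$ be the set of all tuples
\begin{equation}\label{eq2}
z=\big(0;\,c_1,\dots,c_m;\,(i,u,\tau)\big)
\end{equation}
in which each $c_j$ is either empty or of the form $[p_j,A_j]$, and such that:
\begin{itemize}
\item[$(a)$] there is $q\in Q$ with $p_j\in\{\varphi_j(q),\infty\}$ for all nonempty $c_j$;
\item[$(b)$] if $i=1$, then $p_j=\infty$ for all nonempty $c_j$;
\item[$(c)$] if $c_j$ is nonempty and $A_j$ meets $\Omega_j$, then $\tau=j$.
\end{itemize}
The monoid of the new system will be $B=Q\cup J$.

Let us check that $B$ is a monoid with $J$ as an ideal. In a product of two elements of $J$ some components may become empty. Apart from this, the values $p_j$ and the index $i$ come from the left factor, while the domains $A_j$ and the index $\tau$ come from the right factor. So the three conditions are preserved. Left multiplication by $q'\in Q$ replaces $q$ with $q'q$ in $(a)$, fixes the value $\infty$, and keeps the domains of the components that remain nonempty. Right multiplication by $q'$ only replaces each $A_j$ with its preimage under $q'_j$. This preimage contains $\infty$, and it meets $\Omega_j$ only if $A_j$ does, because $\Omega_j$ is an ideal.

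Next we prove that $B$ is regular. Let $z$ be as in \eqref{eq2}. The cells $L_j$ are disjoint, so $(a)$ shows that $p_j\in\Omega_j$ for at most one nonempty $c_j$. Let $\tau'$ be this index $j$ if it exists, and $\tau'=0$ otherwise. By $(b)$, we have $P(\tau',i)=1$ in both cases. Let $c_j'$ be empty if $c_j$ is empty, and $c_j'=[\infty,\{p_j,\infty\}]$ otherwise. If $u'$ is an inverse of $u$, then
$$z'=\big(0;\,c_1',\dots,c_m';\,(0,u',\tau')\big)$$
belongs to $J$ and $zz'z=z$.

The inputs of $B$ are those of $Q$ together with the two elements
$$a=\big(0;\,[1,\{\infty\}],\dots,[1,\{\infty\}];\,(0,1,0)\big)\quad\mbox{and}\quad
b=\big(0;\,\emptyset,\dots,\emptyset;\,(1,1,0)\big)$$
of $J$. For each of the $N$ cells $L$ of $M$, let $\widehat{L}$ be the set of all elements \eqref{eq2} of $J$ with $u\in L$. These sets are pairwise disjoint.

Let $C$ be a regular submonoid of $B$ containing the inputs, and fix $j$. As $C\cap Q$ is a regular submonoid of $Q$, it contains some $q\in L_j$. The $j$-th partial transformation of $qa$ is $[\varphi_j(q),\{\infty\}]$, and its last component is $(0,1,0)$. Take an inverse $z\in C$ of $qa$. It lies in $J$, so we write it as in \eqref{eq2}. The equality $(qa)z(qa)=qa$ gives $\varphi_j(q)\in A_j$ and $u=1$. Hence $\tau=j$ by $(c)$, and the last component of $azb$ is
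$$(0,1,0)(i,1,j)(1,1,0)=(0,x_j,0)\,.$$
Thus the projection of $C\cap J$ into $R$ is a regular subsemigroup containing $(0,1,0)$ and all the triples $(0,x_j,0)$. By Lemma \ref{rees}.$(ii)$, the elements $u$ with $(0,u,0)$ in this projection form a regular submonoid of $M$ containing the inputs. This submonoid meets each $L$, and so $C$ meets each $\widehat{L}$.

It remains to find the type. A homomorphism $\psi:M\to Z$ induces a homomorphism
\begin{equation}\label{eq3}
R^1\to\Ms[\{0,1\},Z,Z;P']^1,\qquad(i,u,\tau)\mapsto\big(i,\psi(u),\psi(P(\tau,1))\big)\,,
\end{equation}
where $P'(y,0)=1$ and $P'(y,1)=y$ for $y\in Z$. Suppose that $L=\psi^{-1}(\Omega\setminus\{0\})$ with $|Z|\leq k$. Compose the projection $B\to R^1$ with \eqref{eq3}, and then identify all triples with middle entry zero. The triples with middle entry in $\Omega$ give an ideal of the resulting monoid. This shows that $\widehat{L}$ is a $(2k^2+2)$-cell.

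The maps \eqref{eq3} with $|Z|\leq r$ separate all pairs of elements of $R^1$, except possibly triples that differ only in $\tau$. The latter are separated by maps into a two element right zero semigroup with an identity adjoined. Adjoining zeros to all these monoids, we see that $R^1$ is $(2r^2+2)$-residual. Finally, $Q^0$ is $r_1$-residual and $|\PT(D_j)|\leq(k_1+1)^{k_1}$.
\end{proof}

\subsection{The lower bound}

The size of the new cells in Proposition \ref{compose} depends only on the second system. This is what allows us to iterate.

\begin{lem}\label{iterate}
There is a primitive recursive sequence $(k_h)$ such that, for all $h\geq0$ and $n\geq11$, there is an $(n,A_h(n))$-system of type $(k_h,k_h)$.
\end{lem}

\begin{proof}
By Lemma \ref{base} we can take $k_0=5$. Given $k_h$, put $k=2k_h^2+2$ and $r=(k+1)^k$. Composing a system of type $(r,k)$ with one of type $(k_h,k_h)$ gives again a system of type $(r,k)$. Start with an $(n,A_h(n))$-system, and compose it successively with $(A_h^j(n),A_h^{j+1}(n))$-systems for $j=1,\dots,n-1$. Each step adds two inputs, so we obtain a $(3n,A_{h+1}(n))$-system of type $(r,k)$.

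Now $\binom{n-2}2\geq3n$ for $n\geq11$. Hence Lemma \ref{base} gives an $(n-2,3n)$-system of type $(2,5)$. Composing it with the system just obtained, we get an $(n,A_{h+1}(n))$-system of type $(k_{h+1},k_{h+1})$ for $k_{h+1}=2r^2+2$.
\end{proof}

\begin{teor}\label{ack}
Let $g$ be a primitive recursive function.
\begin{itemize}
\item[$(i)$] There is $t$ such that $\be(t,n)>g(n)$ for all large $n$.
\item[$(ii)$] There are infinitely many $t$ such that $\be(t,1)>g(t)$.
\end{itemize}
In both cases the inequalities are witnessed by regular subsemigroups of finite direct powers of finite full transformation semigroups.
\end{teor}

\begin{proof}
In a system given by Lemma \ref{iterate}, take a minimal regular submonoid $S$ containing the inputs. As a semigroup, $S$ is weakly generated by the inputs and the identity. It meets every cell, so $|S|\geq A_h(n)$. Being $k_h$-residual, it embeds into a finite power of the full transformation semigroup on $k_h$ points. Therefore $\be(k_h^{k_h},n+1)\geq A_h(n)$ for $n\geq11$, and $(i)$ follows.

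For $(ii)$, take $n=11$. Three applications of Lemma \ref{reduce} bring the number of weak generators from $12$ to $3$, to $2$ and to $1$. In that lemma, a homomorphism $M\to Z$ induces a homomorphism from $R$ to a Rees matrix semigroup of order $|J|^2(|Z|+1)$, and a separating family induces a separating family. So the final semigroup is separated by homomorphisms into semigroups of order at most $576k_h+616<700k_h$. It embeds therefore into a finite power of the full transformation semigroup on $700k_h$ points, whose order $t_h$ is a primitive recursive function of $h$. We conclude that
$$\be(t_{h+1},1)\geq A_{h+1}(11)\geq A_h(A_h(11))\geq A_h(h)>g(t_{h+1})$$
for all large $h$.
\end{proof}

\section{An infinite semigroup in a finitely generated e-variety}\label{sec6}

An e-variety allows us to take regular subsemigroups and homomorphic images alternately, as often as we wish. In this section we use that freedom to build a tower of regular semigroups, one level at a time, from a single finite semigroup $T$. We prove then that one element forces all the levels.

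\subsection{The construction of $T$}

A \emph{marked monoid} is a finite regular monoid $M$ with a zero $0\neq1$ and two distinguished elements $x_+$ and $x_-$. We use $s$ and $t$ for signs in $\Sigma=\{+,-\}$. Define
$$G(M)=\Ms^0[\Sigma,M,\Sigma;Q]^1,\qquad\mbox{where}\quad Q(s,s)=1\quad\mbox{and}\quad Q(s,-s)=x_s\,.$$
Let $I^*=\{a_s,b_s,c_s\,|\;s\in\Sigma\}$ be a set of six symbols, and write $\sgn i$ for the subscript of $i\in I^*$. Let $P$ be the $I^*\times I^*$ matrix with
$$P(i,i)=P(b_s,c_s)=P(c_s,a_s)=1\,,\qquad P(a_s,b_{-s})=x_s\,,$$
and with all other entries zero. Define
$$H^*(M)=\Ms^0[I^*,M,I^*;P]^1\,,$$
and let $H(M)$ be the submonoid obtained by using only the four indices $a_s$ and $b_s$. By Lemma \ref{rees}.$(i)$, the three monoids $G(M)$, $H^*(M)$ and $H(M)$ are regular. We mark the last two with the elements $(a_s,1,b_s)$. A homomorphism preserving $0$, $1$ and the marked elements induces homomorphisms between these monoids, by acting on the middle entries.

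Let $K=H^*(\{0,1\})$, where $\{0,1\}$ is marked by $x_+=x_-=1$, and set
$$T=G(K)\,.$$
Then $K$ has $38$ elements, and $T$ is a regular semigroup with $4\cdot37+2=150$ elements. We denote by $\mathbf{V}$ the e-variety generated by $T$.

The tower starts with the monoid $M_0=\{0,1\}$, now marked by $x_+=x_-=0$, and continues with $M_{n+1}=H(M_n)$. In each $M_n$ the set $M_n\setminus\{1\}$ is an ideal containing the marked elements, and $x_s^2=0$.

\subsection{The tower belongs to $\mathbf{V}$}

For monoids $M$ and $N$ with zero, let $M\wedge N$ be the Rees quotient of $M\times N$ by the ideal of pairs with a zero component. It belongs to any e-variety containing $M$ and $N$.

\begin{lem}\label{divide}
For each marked monoid $M$, the semigroup $G(H^*(M))$ strongly divides $T\wedge G(M)$.
\end{lem}

\begin{proof}
Put $N=H^*(M)$. For nonzero $n\in N$, define $\ka(n)\in K$ and $\ga(n)\in G(M)$ by $\ka(1)=1$, $\ga(1)=1$ and
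$$\ka(i,m,\la)=(i,1,\la)\,,\qquad\ga(i,m,\la)=(\sgn i,m,\sgn\la)\,.$$
If the $(\la,i)$ entry of the sandwich matrix of $K$ is $1$, then $P(\la,i)=Q(\sgn\la,\sgn i)$; and if it is $0$, then $P(\la,i)=0$. Hence the rule $\iota(n)=(\ka(n),\ga(n))$, with $\iota(0)=0$, embeds $N$ into $K\wedge G(M)$.

Consider the set
$$W=\big\{(i,1,\la)\,|\;i\in\{a_s,c_s\}\mbox{ and }\la\in\{b_s,c_s\}\mbox{ for some }s\in\Sigma\big\}\subseteq N\,.$$
Then $W\cup\{0\}$ is a subsemigroup of $N$. It is regular, since $w(c_s,1,c_s)w=w$ for each $w\in W$ of sign $s$. For $w\in W$, let $\widetilde{w}=(\ka(w),1)\in K\wedge G(M)$. These elements lie outside $\iota(N)$, and together with $0$ they form a copy of $W\cup\{0\}$.

Let $w\in W$ have sign $s$, and let $n=(i,m,\la)\in N$ be nonzero. The only nonzero entries of the matrix of $K$ that join different signs are those in the positions $(a_t,b_{-t})$. Since the last index of $w$ is $b_s$ or $c_s$, the inequality $\ka(w)\ka(n)\neq0$ forces $\sgn i=s$, and then $\ga(w)\ga(n)=\ga(n)$. The same argument applies on the other side, because the first index of $w$ is $a_s$ or $c_s$. Consequently,
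$$\widetilde{w}\,\iota(n)=\iota(wn)\qquad\mbox{and}\qquad\iota(n)\,\widetilde{w}=\iota(nw)\,.$$
It follows that $\widetilde{N}=\iota(N)\cup\{\widetilde{w}\,|\;w\in W\}$ is a regular submonoid of $K\wedge G(M)$, and that $\iota(n)\mapsto n$, $\widetilde{w}\mapsto w$ is a homomorphism from $\widetilde{N}$ onto $N$.

The marked elements $x_s$ of $N$ belong to $W$. If we mark $\widetilde{N}$ with the elements $\widetilde{x}_s$, then the regular semigroup $G(\widetilde{N})$ maps onto $G(N)$. Now, the first component of $\widetilde{x}_s$ is the corresponding marked element of $K$, and its second component is $1$. Therefore
$$(s,(k,g),t)\mapsto((s,k,t),g)\,,\qquad1\mapsto(1,1)\,,\qquad0\mapsto0$$
is an embedding of $G(\widetilde{N})$ into $G(K)\wedge G(M)$.
\end{proof}

\begin{cor}\label{inV}
$G(M_n)\in\mathbf{V}$ for all $n\geq0$.
\end{cor}

\begin{proof}
The map $K\to M_0$ sending all elements other than $1$ to $0$ induces a homomorphism from $T$ onto $G(M_0)$. If $G(M_n)\in\mathbf{V}$, then $G(H^*(M_n))\in\mathbf{V}$ by Lemma \ref{divide}, and $G(M_{n+1})$ is a regular subsemigroup of the latter.
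\end{proof}

The indices $c_s$ were used only to provide inverses for the elements $\widetilde{x}_s$. Once they are discarded, each marked element has a unique inverse. We will see next that these unique inverses produce the marked elements of the following level.

\subsection{The infinite semigroup}

For a monoid $M$ with zero, let $B(M)=\Ms^0[\Sigma,M,\Sigma;\Delta]$, where $\Delta$ is the identity matrix.

\begin{lem}\label{force}
Let $C$ be a regular subsemigroup of $B(M_n)$ containing $(s,1,s)$ and $(s,x_s,-s)$ for both signs $s$. Then $|C|>n$.
\end{lem}

\begin{proof}
The case $n=0$ is trivial. Assume the statement for $n$, and let $C$ be such a subsemigroup of $B(M_{n+1})$. We write $x_s$ for the marked elements of $M_n$ and $u_s=(a_s,1,b_s)$ for those of $M_{n+1}$. Among the four indices of $H(M_n)$, we have $P(b_s,i)\neq0$ only for $i=b_s$, and $P(\la,a_s)\neq0$ only for $\la=a_s$. Thus $v_s=(b_s,1,a_s)$ is the only inverse of $u_s$, and $(-s,v_s,s)$ is the only inverse of $(s,u_s,-s)$. So, for both signs $s$, the semigroup $C$ contains
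$$\begin{array}{l}
\varepsilon_s=(s,u_s,-s)(-s,v_s,s)=\big(s,(a_s,1,a_s),s\big)\qquad\mbox{and}\\[.2cm]
\varepsilon_s\,(s,v_{-s},-s)=\big(s,(a_s,x_s,a_{-s}),-s\big)\,.
\end{array}$$

The rule $(s,m,t)\mapsto(s,(a_s,m,a_t),t)$ embeds $B(M_n)$ into $B(M_{n+1})$, and its image is the union of the four sets $\varepsilon_sB(M_{n+1})\varepsilon_t$. Let $C'$ be the intersection of $C$ with this image. An element of $\varepsilon_sC\varepsilon_t$ has an inverse in $\varepsilon_tC\varepsilon_s$, whence $C'$ is regular. The displayed elements are the images of $(s,1,s)$ and $(s,x_s,-s)$, so $|C'|>n$ by the induction hypothesis. Since $(+,1,+)\in C\setminus C'$, we get $|C|>n+1$.
\end{proof}

\begin{cor}\label{large}
A regular subsemigroup $C$ of $G(M_n)$ containing $(+,1,-)$ has more than $n$ elements.
\end{cor}

\begin{proof}
An inverse $(s,m,t)$ of $(+,1,-)$ satisfies $Q(-,s)mQ(t,+)=1$, so it must be $(-,1,+)$. Hence $C$ contains all four triples $(s,1,t)$. By Lemma \ref{rees}.$(ii)$, the set $N=\{m\,|\;(+,m,+)\in C\}$ is a regular submonoid of $M_n$. It contains the entries $x_s$ of $Q$, and so also $0$. Thus $|B(N)|>n$ by Lemma \ref{force}. But $C$ contains all triples $(s,m,t)$ with $m\in N$, whence $|C|\geq|B(N)|$.
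\end{proof}

We can now pass to the limit.

\begin{teor}\label{infinite}
The e-variety generated by the regular semigroup $T$ of order $150$ contains an infinite regular semigroup weakly generated by one element. It contains also arbitrarily large finite regular semigroups weakly generated by one element.
\end{teor}

\begin{proof}
For the second statement, take a minimal regular subsemigroup of $G(M_n)$ containing $(+,1,-)$, and use Corollaries \ref{inV} and \ref{large}.

Let $M_1\to M_0$ be the homomorphism sending all elements other than $1$ to $0$. It preserves the marked elements. So it induces homomorphisms $M_{n+1}\to M_n$ and $G(M_{n+1})\to G(M_n)$ for all $n$. By induction, each nonzero element has exactly one preimage under each of these maps. Let $L\subseteq\prod_nG(M_n)$ be the inverse limit of the semigroups $G(M_n)$. Then each nonzero element of $G(M_n)$ is the $n$-th coordinate of exactly one element of $L$.

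Consequently, if $z\in L$ has a nonzero $n$-th coordinate $z_n$, the projection gives a bijection between the inverses of $z$ in $L$ and the inverses of $z_n$ in $G(M_n)$. The zero of $L$ is its own only inverse. Hence $L$ is regular, $L\in\mathbf{V}$, and each element of $L$ has finitely many inverses. Because of this last fact, a nonempty intersection of a chain of regular subsemigroups of $L$ is regular.

Let $x\in L$ be the element with all coordinates equal to $(+,1,-)$. By Zorn's lemma, there is a minimal regular subsemigroup $S$ of $L$ containing $x$. Then $S\in\mathbf{V}$ and $S$ is weakly generated by $x$. By Corollary \ref{large}, its projection into $G(M_n)$ has more than $n$ elements for every $n$. Therefore $S$ is infinite.
\end{proof}

The semigroup $S$ is locally finite, since it lies in the variety generated by $T$, and it is a subdirect product of finite regular semigroups. So the bound on the height in Proposition \ref{height} cannot be dropped. Comparing with Theorem \ref{finite}, we obtain also the following.

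\begin{cor}
There is a regular semigroup, weakly generated by one element, which belongs to a finitely generated e-variety but strongly divides no direct power of any finite semigroup.
\end{cor}

We have not determined which finite regular semigroups can replace $T$ in Theorem \ref{infinite}. Nor do our results decide whether there is an algorithm for membership in the e-variety generated by a finite regular semigroup.

\end{document}
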